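# The capacity of the binary deletion channel to all orders, and the divergence of its expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanoria and Montanari determined the capacity of the binary deletion channel up to $O(d^{3-\epsilon})$ as the deletion probability $d$ tends to $0$. We prove a complete asymptotic expansion, with a formula for every coefficient. We determine the growth rate of the coefficients and deduce that the series diverges. We also prove their conjecture that their source loses $\Theta(d^4)$, and show that every source with i.i.d. runs loses at least this order.

## 1. Introduction

The binary deletion channel deletes each bit independently with probability $d$. Write $Y(x)$ for its output on input $x$, and $h$ for the binary entropy function. Logarithms are natural and rates are in nats. A stationary source $\mu$ has rate $I(\mu)=\lim\frac1nI(X_1^n;Y(X_1^n))$. The only earlier result on this channel that we use is
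$$\mathrm{Cap}(d)=\sup_{\mu\text{ stationary}}I(\mu),$$
which follows from Dobrushin [1] and [4, Lemma 2.2].

**Previous results.** Kalai, Mitzenmacher and Sudan [2] found the term $d\log d$ of the capacity. Kanoria and Montanari [3] independently found this term and the linear one. In [4] they proved
$$\mathrm{Cap}(d)=\log2+d\log d+a_1d+a_2d^2+O(d^{3-\epsilon}).$$
They attained this rate with the source $\mu^\dagger$ whose run lengths are i.i.d. with law $2^{-l}(1+d\,s(l))$. Here
$$s(l)=\psi(l)-\tfrac l2\,\mathbb E\psi(L),\qquad \psi(l)=l\log l,\qquad \mathbb P(L=l)=2^{-l}.$$
To my knowledge this is still the best result as $d\to0$. Recent progress has been numerical [5, 6]. In particular, Papailiopoulos [6] determines the capacity within $0.0095$ bits for all $d$, which gives no further term of the expansion.

In [4, Section 6] the authors ask whether the expansion continues to all orders and whether it converges, and they expect both answers to be yes. They also conjecture that $\mathrm{Cap}(d)-I(\mu^\dagger)=\Theta(d^4)$. We settle all three points.

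**New results.** Let $w_{-T}$ be the word $w$ with the positions in $T$ removed. Let $\binom xy$ be the number of sets $T$ with $x_{-T}=y$. Summing over disjoint sets $A,S$ of positions, define a polynomial in $\theta$ by
$$F(w)=\sum_{A,S}(-\theta)^{|A|}\theta^{|S|}\log\binom{w_{-A}}{w_{-(A\cup S)}}=\sum_{t\ge1}\theta^tF_t(w).\tag{1}$$
Put
$$Z_n=\sum_{w\in\{0,1\}^n}e^{F(w)},\qquad p_k=\lim_{n\to\infty}\frac1n[\theta^k]\log Z_n,$$
$$a_1=p_1-1-\log2,\qquad a_k=\frac1{k(k-1)}+\sum_{i=2}^k\binom{k-2}{i-2}p_i\quad(k\ge2).\tag{2}$$

**Theorem 1.** The limits $p_k$ exist. There are $B,d_0>0$ such that for all $K\ge2$ and $0<d\le d_0$,
$$\Big|\mathrm{Cap}(d)-\log2-d\log d-\sum_{k=1}^{K-1}a_kd^k\Big|\le(Bd\,K\log K)^K.$$
Moreover, an explicit stationary source has rate within $\exp(-c/(d\log(1/d)))$ of capacity.

**Theorem 2.** We have
$$\limsup_{k\to\infty}\frac{\log k}{k}\,|a_k|^{1/k}=\frac1{e\log2}.$$
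In particular, $\sum a_kd^k$ diverges for every $d\ne0$.

**Theorem 3.** For small $d$, every stationary source $\mu$ with i.i.d. runs has $I(\mu)\le\mathrm{Cap}(d)-cd^4$, while $I(\mu^\dagger)\ge\mathrm{Cap}(d)-Cd^4$.

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. We do not evaluate them.

Write $\langle F_{t_1};\dots;F_{t_r}\rangle$ for the limit of $1/n$ times the joint cumulant on a uniform word of length $n$. The first new coefficient is $a_3=\frac16+p_2+p_3$, where
$$p_2=\langle F_2\rangle+\tfrac12\langle F_1;F_1\rangle,\qquad p_3=\langle F_3\rangle+\langle F_1;F_2\rangle+\tfrac16\langle F_1;F_1;F_1\rangle.\tag{3}$$

**Method and credit.** We obtain $F$ by applying the inverse of the channel to the entropy of the deletion pattern. Computing a capacity by inverting the channel goes back to Muroga [7]. Cheraghchi [8] and Cheraghchi and Ribeiro [9] used such dual solutions, with integral formulas for $\log j!$, for run-length channels. The rate decomposition (9) is standard; see [4]. We also use the Mayer expansion, and the exchangeability of a sample with a posterior sample (the Nishimori identity).

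## 2. The potential $F$

An *embedding* of $y$ in $w$ is an increasing map $e$ with $w_{e(i)}=y_i$. Pointwise minima and maxima of embeddings are embeddings. So there is a leftmost embedding $e^-$ and a rightmost one $e^+$.

Let $\mathcal C(T)=\{T':w_{-T'}=w_{-T}\}$. For $A\subset T$, let $N_A$ count the members of $\mathcal C(T)$ that contain $A$. Then
$$F_t(w)=\sum_{|T|=t}f(w,T),\qquad f(w,T)=\sum_{A\subset T}(-1)^{|A|}\log N_A.\tag{4}$$
For $|w|=m$ put
$$\phi(w)=F(w)-F(w_2^m),\qquad \Phi(w)=\phi(w)-\phi(w_1^{m-1})=\sum_t\theta^t\Phi_t(w).$$
Both vanish on words of length at most $1$. We have $F(w)=\sum_I\Phi(w_I)$, summed over intervals $I$.

**Lemma 4.** (a) If $\theta=d/(1-d)$, then $\mathbb EF(Y(x))=\mathbb E\log\binom x{Y(x)}$.

(b) If $m\ge2$, $|w|\le m$ and $|\theta|\le1/m$, then $|\phi(w)|\le C|\theta|\log m$.

*Proof.* (a) The channel deletes the set $D$ with probability $(1-d)^{|x|}\theta^{|D|}$. Insert (1) and fix $D\cup A$ and $S$. The sum over the splittings of $D\cup A$ vanishes unless $D\cup A=\emptyset$. The remaining terms give the right side.

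(b) The terms of (1) with $1\in A\cup S$ total at most $\sum_t\binom{m-1}{t-1}(2|\theta|)^tt\log m\le C|\theta|\log m$.

For the other terms, fix $A$ and $|S|=s$, and write $w_{-A}=ax$ with $a$ a letter. Since $\binom{ax}{ay}=\binom xy+\binom x{ay}$, their coefficient in $\phi(w)$ has modulus
$$\sum_{|y|=|x|-s}\binom xy\log\frac{\binom{ax}{ay}}{\binom xy}\le\sum_{|y|=|x|-s}\binom x{ay}\le\binom m{s-1}.$$
Summing over $A$ and $s$ gives at most $|\theta|(1+|\theta|)^{2m}$. ∎

Call $w$ *$t$-loose* if some subsequence of length $|w|-t$ has $e^-(i)<e^+(i)$ for all $i$.

**Lemma 5.** Let $R\subset[m]$ be an interval, possibly empty, and let $j=m-|R|$. At most $2^t\binom j{\le t}^2$ words of length $m$ are $t$-loose and constant on $R$. Also $|\Phi_t(w)|\le4m2^t\binom mt$, and $\Phi_t(w)=0$ unless $w$ is $t$-loose.

*Proof.* The map $e^-$ uses an initial segment of $R$, and $e^+$ uses a final segment. So each is determined by the positions it omits outside $R$. If $e^-<e^+$ everywhere, each letter in the range of $e^+$ equals a specified earlier letter. The other $t$ letters therefore determine $w$.

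The size bound follows from (4). For the last claim, suppose that $e^-(i)=e^+(i)=p$ for the subsequence $w_{-T}$. Then $\mathcal C(T)$ is the product of a family to the left of $p$ and a family to the right of $p$. This remains true after removing end letters of $w$ that are not in $T$.

If $T$ has points on both sides of $p$, then $\log N_A$ is a sum of a left term and a right term, so all four values of $f$ in $\Phi_t(w)$ vanish. If $T$ lies to the right of $p$, so does every member of $\mathcal C(T)$. Removing the first letter then changes nothing, and the four values cancel in pairs. The left case is symmetric. ∎

For $0<z\le1$ we have $\binom j{\le t}\le z^{-t}e^{zj}$. Hence
$$\sum_{\substack{|w|=m\\ w\text{ constant on }R}}\ \sum_t|\theta|^t|\Phi_t(w)|\le16m^2|\theta|z^{-2}\exp\big(2zj+4m|\theta|z^{-2}\big).\tag{5}$$
Taking $R=\emptyset$, $z=1/10$ and $|\theta|\le1/4000$ gives
$$\sum_{|w|=m}\sum_t|\theta|^t|\Phi_t(w)|\le m^2e^{0.3m}.\tag{6}$$

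## 3. Finite-range approximation

Let $\lambda$ be the uniform i.i.d. measure, and let $\phi_m(y)=\phi(y_1^m)$. Fix a small absolute constant $\varepsilon>0$ and put $r_m=\varepsilon/(m\log m)$ for $m\ge2$. For $|\theta|\le r_m$, Lemma 4 gives $|\phi_i|\le C\varepsilon/m$ for all $i\le m$.

On functions on $\{0,1\}^m$ define
$$(J_af)(x)=f(x_2^ma),\qquad M_af=J_a(e^{\phi_m}f),\qquad M=M_0+M_1.$$

**Lemma 6.** For complex $|\theta|\le r_m$, the matrix $M$ has a simple eigenvalue $e^{P_m(\theta)}$, with $P_m$ analytic and $P_m=\log2+O(\varepsilon/m)$. It has left and right eigenvectors $\mathbf l,\mathbf r$ with entries $1+O(\varepsilon)$. For $|\theta|\le r_{m+1}$,
$$|P_{m+1}-P_m|\le Ce^{-cm}.\tag{7}$$

*Proof.* The matrix $J=(J_0+J_1)/2$ is doubly stochastic, and $J^m=\Pi$ is the averaging projection. Thus
$$(\zeta-J)^{-1}=\frac\Pi{\zeta-1}+\sum_{i=0}^{m-1}\zeta^{-i-1}(J^i-\Pi).$$
On $|\zeta-1|=1/(2m)$ this is $O(m)$, while $M/2-J=O(\varepsilon/m)$. Both bounds hold in the row-sum and column-sum norms. So the Riesz projection of $M/2$ for this circle is $\Pi+O(\varepsilon)$ and has rank one. Applying it and its transpose to the constant vector $1$ gives $\mathbf r$ and $\mathbf l$. Averaging the coordinates of $M\mathbf r$ gives the estimate of $P_m$.

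Now regard $\phi_m$ as a function on $(m+1)$-blocks. This does not change $P_m$: for real $\theta$ it is the growth rate of the same sum over words, and it is analytic. With primes denoting the objects for $\phi_{m+1}$,
$$e^{P_{m+1}}-e^{P_m}=\frac{\mathbf l(M'-M)\mathbf r'}{\mathbf l\,\mathbf r'}=O\big(\lambda(|\phi_{m+1}-\phi_m|)\big).$$
Then (7) follows from (6). ∎

**Existence of $p_k$.** Let $F^{(m)}(w)=\sum_{|I|\le m}\Phi(w_I)$, and define $Z^{(m)}_n$ accordingly. For fixed $m$, $\frac1n\log Z_n^{(m)}\to P_m$ uniformly near $\theta=0$.

The coefficient $[\theta^k]\log Z_n^{(m)}$ is a finite combination of sums of joint cumulants of variables $\Phi_{t_i}(w_{I_i})$, with $\sum t_i=k$. Such a cumulant vanishes unless the intervals have connected union. By Lemma 5 it is at most $b^{O_k(1)}2^{-b}$, where $b\ge2$ is the length of the longest interval. So the sums per site converge absolutely, uniformly in $n$ and in $m\le\infty$. Hence $p_k$ and the cumulant rates exist, and
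$$p_k=\lim_m[\theta^k]P_m.$$

**The Markov measure.** From here through Section 5, $\theta=d/(1-d)$. Let $\theta\le r_m$. Put $\tilde M_a=e^{-P_m}M_a$ and $\tilde M=\tilde M_0+\tilde M_1$, and rescale $\mathbf l$ so that $\mathbf l\,\mathbf r=1$. Then
$$\nu_m[w]=\mathbf l\,\tilde M_{w_1}\cdots\tilde M_{w_n}\mathbf r$$
is a stationary Markov measure of order $m$. Its transition probabilities between consecutive blocks $x,x'$ are $e^{\phi_m(x')-P_m}\mathbf r(x')/\mathbf r(x)$. In particular, $\nu_m(w\mid\text{past})\le2\cdot2^{-m}$ for $|w|=m$.

For stationary $\nu$ with entropy rate $H(\nu)$, set $\mathcal D_m(\nu)=P_m-H(\nu)-\nu(\phi_m)$. The terms $\log\mathbf r$ cancel by stationarity, so the chain rule gives
$$n\mathcal D_m(\nu)=\mathbb E_\nu\,\mathrm{KL}\big(\nu(Y_1^n\mid\text{past})\,\big\|\,\nu_m(Y_1^n\mid\text{past})\big).\tag{8}$$

**Lemma 7.** The measure $\nu_m$ is the output law of a stationary source $\mu_m$.

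*Proof.* Put $K_a=(1+\theta)(I+\theta\tilde M)^{-1}\tilde M_a$ and define
$$\mu_m[w]=\mathbf l\,K_{w_1}\cdots K_{w_n}\mathbf r.$$
The matrix $K=K_0+K_1$ fixes $\mathbf l$ and $\mathbf r$. So these numbers are consistent, stationary and of total mass $1$.

We show that they are positive. We have $2K_a=J_a+O(\varepsilon/m)$. So a product of at most $m$ matrices $2K_a$ is within $1/10$, in row-sum norm, of the corresponding product of the $J_a$. It therefore maps the cone $\{f>0:\max f\le2\min f\}$ to positive vectors. A product of exactly $m$ matrices $J_a$ maps $f$ to a constant, equal to one of the values of $f$. So a product of exactly $m$ matrices $K_a$ preserves the cone. The cone contains $\mathbf r$, and $\mathbf l>0$, so $\mu_m[w]>0$.

Summing over the deleted letters shows that the output law has the same form, with matrices $(1-d)(I-dK)^{-1}K_a$. Since $I-dK=(I+\theta\tilde M)^{-1}$, these matrices equal $\tilde M_a$. ∎

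## 4. Proof of Theorem 1

Let $D_i$ be the indicator that letter $i$ is deleted. For a fixed input $x$ put
$$G(x_1^n)=H(D_1^n\mid Y(x_1^n))=\mathbb E\log\binom{x_1^n}{Y(x_1^n)},\qquad g_n(x)=H(D_1\mid Y(x_1^n)).$$
The chain rule gives $g_n(x)=G(x_1^n)-G(x_2^n)$. Conditioning on $D_{n+1}$ gives $g_n\le g_{n+1}$. So $g_n$ increases to a limit $g\le h(d)$.

Let $\mu$ be stationary, and let $\nu$ be the stationary law of $Y(X_1^\infty)$. We have $H(Y(x_1^n))=nh(d)-G(x_1^n)$, and the output length differs from $(1-d)n$ by $O(\sqrt n)$ in mean. Therefore
$$I(\mu)=(1-d)H(\nu)-h(d)+\mu(g).\tag{9}$$

Let $\mathcal B_m$ be the event that the first $m$ letters form a $\lfloor m/20\rfloor$-loose word. By Lemma 5, $\lambda(\mathcal B_m)\le2^{-m/3}$.

**Lemma 8.** For $d$ below an absolute constant, $g-g_m\le Ce^{-cm}$ outside $\mathcal B_m$.

*Proof.* Let $k=m-\lfloor m/20\rfloor$ and $E=\{|Y(x_1^m)|\ge k\}$. Then $\mathbb P(E^c)\le2^md^{m/20}\le e^{-m}$.

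Condition on $E$ and on the first $k$ output letters $y$. All embeddings of $y$ in $x_1^m$ send some index $i$ to the same position $p$. So the conditioning event is
$$\{Y(x_1^p)=y_1^i\}\cap\{Y(x_{p+1}^m)\text{ begins with }y_{i+1}^k\}.$$
Under it, $D_1$ is independent of $Y(x_1^m)=y_1^i\,Y(x_{p+1}^m)$. Hence for $n\ge m$,
$$g_n\le h(\mathbb P(E^c))+\mathbb P(E^c)\log2+\mathbb P(E)H(D_1\mid Y(x_1^m),E).$$
The last term is at most $g_m$. ∎

**Proposition 9.** Let $\theta\le r_m$ and $C_m=(1-d)P_m(\theta)-h(d)$. Every stationary $\mu$, with output law $\nu$, satisfies
$$\tfrac12\mathcal D_m(\nu)-Ce^{-cm}\le C_m-I(\mu)\le\tfrac54\mathcal D_m(\nu)+Ce^{-cm}.$$
Consequently $\mathrm{Cap}(d)$ and $I(\mu_m)$ are both $C_m+O(e^{-cm})$.

*Proof.* By Lemma 4(a), $g_m(x)=(1-d)\mathbb E\phi(x_1Y(x_2^m))$. Under $\mu$, the word $X_1Y(X_2^m)$ is a prefix of $X_1Y(X_2^\infty)$, which has law $\nu$. The length of this prefix lies in $[m/2,m]$ except with probability $O(e^{-cm})$. Also $\mu(\mathcal B_m)\le(1-d)^{-m}\nu(\mathcal B_m)\le2\nu(\mathcal B_m)$. With Lemma 8 this gives
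$$|\mu(g)-(1-d)\nu(\phi_m)|\le\nu(V)+Ce^{-cm},\qquad V=2h(d)1_{\mathcal B_m}+\max_{m/2\le i\le m}|\phi_i-\phi_m|.$$

The function $V$ depends on $m$ letters, and $\lambda(V)\le Ce^{-cm}$ by (6). For small $\varepsilon$ we have $0\le4mV\le1$. By (8) and the Donsker–Varadhan inequality,
$$4m\,\nu(V)\le m\mathcal D_m(\nu)+\mathbb E_\nu\log\nu_m(e^{4mV}\mid\text{past})\le m\mathcal D_m(\nu)+16m\lambda(V).$$
Inserting this in (9) proves the two inequalities. The last assertion follows from $\mathcal D_m\ge0$, $\mathcal D_m(\nu_m)=0$ and Lemma 7. ∎

To finish the proof of Theorem 1, write $C_m-d\log d=\sum_{i=2}^m\Delta_i(d)$, where $\Delta_i=C_i-C_{i-1}$ for $i\ge3$. By (7), $\Delta_i$ is analytic and $O(e^{-ci})$ on $|d|\le r_i/2$. Since
$$C_m-d\log d=(1-d)P_m\big(\tfrac d{1-d}\big)+(1-d)\log(1-d),$$
the Taylor coefficients of the $\Delta_i$ sum to $\log2,a_1,a_2,\dots$.

Take the largest $m$ with $d\le r_m/4$. By Cauchy's estimates, $Ce^{-ci}(4d/r_i)^K$ bounds the Taylor remainder of $\Delta_i$ after degree $K-1$ when $i\le m$. It bounds the whole Taylor polynomial when $i>m$. For $i=m+1$ it also bounds the error in Proposition 9. The total error is therefore at most
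$$C\sum_ie^{-ci}(4d\,i\log i/\varepsilon)^K\le(BdK\log K)^K.$$
Since $m\asymp1/(d\log(1/d))$, the source $\mu_m$ has the stated accuracy. ∎

## 5. Proof of Theorem 3

### The first two coefficients of $F$

By (4), $F_1$ is the sum of $\psi(l)$ over the run lengths $l$. Call a maximal sequence of at least two consecutive runs with lengths $(a,1,\dots,1,b)$ a *block*, and let $k\ge0$ be its number of inner runs. We claim that
$$F_2=\sum_{\text{runs},\ l\ge2}\binom l2\log\frac l{2(l-1)}+\sum_{\text{blocks},\ k\ge2}\big[\psi(a+b+k-1)-\psi(a+1)-\psi(b+1)-(k-2)\psi(2)\big].\tag{10}$$

View each class $\mathcal C$ of two-element sets as a graph. By (4) it contributes $\psi(|\mathcal C|)-\sum_i\psi(\deg i)$, which is zero for a complete bipartite graph.

Suppose that $\{i<j\}$ and $\{i'<j'\}$ give the same word, with $i\le i'$. If $i'<j$, then $i,i'$ share a run, and so do $j,j'$. Otherwise $w_i^{j-1}$ and $w_{i'+1}^{j'}$ are constant, and $w_{j-1}^{i'+1}$ has period $2$. So each class is one of the following:

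- all pairs within one run;
- all pairs joining two given nonadjacent runs;
- all pairs joining consecutive runs of one block.

Evaluating their contributions gives (10).

### The output runs

Suppose the input runs are i.i.d. with generating function $p(z)$, and put $A(z)=p(d+(1-d)z)$. An output run comes from a run that is not entirely deleted, followed by a geometric number of pairs (entirely deleted run, arbitrary run). So the output runs are i.i.d., with generating function
$$q(z)=\frac{A(z)-A(0)}{1-A(0)A(z)}.\tag{11}$$
Take $m=\lceil\log^2(1/d)\rceil$. By Proposition 9 it suffices to show that $\mathcal D_m(\nu)\ge cd^4$ always, and that $\mathcal D_m(\nu)=O(d^4)$ for $\mu^\dagger$.

### Lower bound on the loss

Let $w=001101001100$ and $w'=001101101100$. Their interior run lengths are permutations of each other, so $\nu[w]=\nu[w']$.

For any words $x,y$, the values of $F_1$ on $xwy$ and $xw'y$ agree. By (10), the values of $F_2$ differ by $\kappa=\psi(5)-2\psi(3)>0$.

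The same holds for $F_1^{(m)}$ and $F_2^{(m)}$. Indeed, the formulas for $F_1$ and $F_2$ show that $\Phi_1$ and $\Phi_2$ vanish on words with an interior run of length at least $2$. Every interval longer than $12$ that contains the position where $w,w'$ differ has such a run.

Thus for every past $x$ and every $y$ of length $m$,
$$\frac{\nu_m(wy\mid x)}{\nu_m(w'y\mid x)}=\exp\big(\kappa\theta^2+O(\theta^3m^C)\big).$$
Summing over $y$ gives $\nu_m(w\mid x)-\nu_m(w'\mid x)\ge cd^2$ for every $x$. Under $\nu$ the corresponding difference has mean zero. Pinsker's inequality and (8) with $n=12$ give $\mathcal D_m(\nu)\ge cd^4$.

### Upper bound for $\mu^\dagger$

Apply (11) to the law $2^{-l}(1+\beta s(l))$. The difference $q(z)-p(z)$ is jointly analytic for $|z|\le2e^{-1/20}$ and small $\beta,d$. It vanishes when $\beta=0$ or $d=0$, so it is $O(\beta d)$. Setting $\beta=d$, the output run law is $2^{-l}(1+v(l))$, where
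$$v(l)=\theta s(l)+O(d^2e^{l/20}).$$
The product formula for a stationary renewal process then gives
$$\nu[w]=2^{-|w|}\big(1+\theta\sigma(w)+O(d^2e^{|w|/10})\big).$$
Here $\sigma(w)$ is the first-order response to the perturbation $s$, and it is polynomially bounded in $|w|$.

Below, $s,v,\psi$ are evaluated at $L$. We have $\mathbb Es=\mathbb Ev=0$ and $p_1=\mathbb E\psi/2$. By (6),
$$\nu(\phi_m)=\theta\,\frac{\mathbb E[(1+v)\psi]}{\mathbb E[(1+v)L]}+\theta^2\langle F_2\rangle+\theta^3\Big(\langle F_3\rangle+\sum_w2^{-|w|}\sigma(w)\Phi_2(w)\Big)+O(d^4).$$
Adding $H(\nu)$ to the first term gives
$$\log2+p_1\theta+\frac{\mathbb E[\theta vs-(1+v)\log(1+v)]}{\mathbb E[(1+v)L]}=\log2+p_1\theta+\frac{\theta^2\mathbb Es^2/2+\theta^3\mathbb Es^3/6}{2+\theta\,\mathbb E[Ls]}+O(d^4),$$
where we used $\mathbb E(v-\theta s)^2=O(d^4)$.

It remains to identify these coefficients. For fixed $n$, $F_1^{(n)}$ is the sum over runs of $\psi_n(l)$, where $\psi_n$ is $\psi$ continued linearly beyond $n$. So the Markov measure of the potential $\beta F_1^{(n)}$ has i.i.d. runs with law $2^{-l}e^{\beta\psi_n(l)-\gamma l}$. Here $\gamma$ normalizes the law, and $\log2+\gamma$ is the logarithm of the leading eigenvalue. Differentiate at $\beta=0$ and let $n\to\infty$, using Lemma 5 for domination. This gives
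$$\tfrac12\langle F_1;F_1\rangle=\frac{\mathbb Es^2}4,\qquad\tfrac16\langle F_1;F_1;F_1\rangle=\frac{\mathbb Es^3}{12}-\frac{\mathbb Es^2\,\mathbb E[Ls]}8,\qquad\langle F_1;F_2\rangle=\sum_w2^{-|w|}\sigma(w)\Phi_2(w).$$
By (3), $H(\nu)+\nu(\phi_m)=\log2+p_1\theta+p_2\theta^2+p_3\theta^3+O(d^4)$. By (7) and Cauchy's estimates, $P_m$ has the same expansion. Hence $\mathcal D_m(\nu)=O(d^4)$. ∎

As a numerical check, (10) gives $\langle F_2\rangle\approx-0.1361$, and $\mathbb Es^2/4\approx0.7993$. So $a_2/\log2\approx1.678$, which agrees with the constant $A_2$ of [4].

## 6. Single runs dominate the potential

The divergence is caused by single long runs. To show that nothing cancels their contribution, we must control the rest of $F$ on a disc much larger than that of Section 3.

For a word $w$ with run lengths $l_i$, put
$$U(w)=F(w)-\sum_iF(0^{l_i}),\qquad j(w)=|w|-\max_il_i.$$
In Sections 6 and 7, $N$ is large and
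$$\ell=\log N,\qquad r=\frac{\log(N\ell)}N,\qquad\delta=\ell^{-11}.$$

**Proposition 10.** If $|w|\le N$ and $|\theta|\le r$, then $|U(w)|\le\delta\,j(w)$.

The *profile* of a set of positions lists the sizes of its intersections with the runs of $w$. Sets with equal profiles give the same subsequence. A *link* is a pair $\{a,b\}$ such that $b$ immediately precedes or follows the run containing $a$. There are at most $2|w|$ links.

**Lemma 11.** If $T$ contains no link, then all members of $\mathcal C(T)$ have the same profile.

*Proof.* Let $e$ be the embedding that omits $T$. We show by induction that $e^-(i)$ lies in the run of $e(i)$. We have $e^-(i-1)<e^-(i)\le e(i)$. This settles the step when $e(i)$ lies in the run of $e(i-1)$ or in the next run.

Otherwise $T$ contains that next run, and so misses both of its neighbours. Then $e$ has filled the run of $e(i-1)$, and by induction so has $e^-$. This forces $e^-(i)=e(i)$. For $i=1$, the position $e(1)$ lies in the first or second run, and its letter determines which.

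The same argument applies to $e^+$, and every embedding lies between $e^-$ and $e^+$. ∎

*Proof of Proposition 10.* We may assume that $j=j(w)\ge1$ and, by the maximum principle, that $|\theta|=r$.

**Setup.** Independently for each position, put it in $A$ with probability $p=r/(1+2r)$, in $S$ with probability $p$, and otherwise in neither. Let $T=A\cup S$. Given $(A,S)$, choose $T'=A\sqcup S'$ uniformly among the members of $\mathcal C(T)$ that contain $A$. Write $\mathbb P'$ and $\mathbb E'$ for this conditional law. Since $|S'|=|S|$, the triples $(A,S,S')$ and $(A,S',S)$ have the same law.

Let $\mathcal M$ be the event that $S$ and $S'$ have different profiles, and let $\xi=-\log\mathbb P'(\mathcal M^c)$. Then
$$\log N_A=\xi+\sum_{\text{runs }R}\log\binom{|R\setminus A|}{|R\cap S|}.$$
In (1), the sum over runs produces $\sum_iF(0^{l_i})$, because the weights $1,-\theta,\theta$ at each other position add up to $1$. Hence
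$$|U(w)|\le(1+2r)^{|w|}\,\Xi\le N^2\ell^2\,\Xi,\qquad\Xi=\mathbb E\big|\mathbb E[(-1)^{|A|}\xi\mid T]\big|.\tag{12}$$

Call a quantity *negligible* if it is $O(jN^{-2}\ell^{-b})$ for every fixed $b$. Let $\tau=\lceil\ell^2\rceil$. Since $\xi\le N$, Chernoff's bound shows that the event $|T|>\tau$ contributes negligibly to $\Xi$. We restrict to $|T|\le\tau$, where $0\le\xi\le\tau\ell$.

For real $|x|\le\tau\ell$ and $|y|\le1$ we have
$$|x-y|\le C\ell^3|e^x-e^y|.\tag{13}$$
In particular $\xi\le C\ell^3\mathbb P'(\mathcal M)$.

For a run $R$, put $u=|S\cap R|$ and $v=|S'\cap R|-u$. Let $\xi_i$ be the value of $\xi$ after moving $i$ points of $S\cap R$ to $A$. The move multiplies $N_A$ by the $\mathbb P'$-probability that $S'$ contains these points. Since $S'$ is uniform given its profile,
$$\xi_i-\xi_0=\log\mathbb E'Q_i,\qquad Q_i=\frac{(u+v)(u+v-1)\cdots(u+v-i+1)}{u(u-1)\cdots(u-i+1)}.\tag{14}$$

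**Case 1: $|w|\le N/3$.** If $T$ lies inside a longest run, then $\xi=0$ by Lemma 11. So $\Xi\le Cjr\ell^3$. Since $(1+2r)^{|w|}\le(N\ell)^{2/3}$, the claim follows.

**Case 2: a longest run $R$ has length at least $N/100$.** Define $u$ and $v$ using $R$. We first show that
$$\mathbb P(\mathcal M)\le Cj\ell^3N^{-2},\qquad\text{and that }\ \mathbb P(\mathcal M,\ u\le\ell/200)\ \text{ and }\ \mathbb P(|v|>\ell^{2/3})\ \text{ are negligible.}\tag{15}$$

If $j\ge N/\ell$, call every link *special*. If $j<N/\ell$, the special pairs are the links $\{a,b\}$ with $a\notin R$, and the pairs of positions outside $R$ of which one is adjacent to $R$. Either way there are at most $4j\ell$ special pairs, and each lies in $T$ with probability at most $4r^2$.

On $\mathcal M$, both $T$ and $T'$ contain links, by Lemma 11. Moreover, one of them has at least two points outside $R$. To see this, say that $R$ consists of zeros and that both sets have at most one point outside $R$. They delete equally many ones. If they delete no ones, the output determines the profile. If each deletes a single one, they delete equally many letters of $R$, and not all of $R$. The two deleted ones must then share a run. In both cases the profiles agree.

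It follows that on $\mathcal M$, whichever of $T,T'$ has more points outside $R$ contains a special pair; in case of a tie, both do. When $j\ge N/\ell$, both always do. Exchangeability now gives the first bound in (15).

On the second event in (15), the set with more points outside $R$ has at most $\ell/200$ points in $R\setminus A$. Given a special pair, this has probability $O(e^{-c\ell})$.

On the third event, one of $|S\setminus R|$ and $|S'\setminus R|$ differs from its mean $jp\le2\ell$ by more than $\ell^{2/3}/2$. If $j<N/\ell$, the mean is at most $2$, so the larger of the two does. Thus the deviating set, together with $A$, contains a special pair. Given that pair, the deviation has probability $O(e^{-c\ell^{1/3}})$. This proves (15).

Let $K=80$. Given $T$, group together the $2^K$ splittings $T=A\sqcup S$ that differ only at the first $K$ points of $T\cap R$. Represent each group by its member in which these points lie in $S$. The signed sum of $\xi$ over the group is $\pm\nabla$, where
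$$\nabla=\sum_{i=0}^K(-1)^i\binom Ki\xi_i.$$
The sets with $|T\cap R|<K$, and the groups whose representative has $u\le\ell/200$, contribute at most $\mathbb E[\xi;u\le\ell/200]$ to $\Xi$. This is negligible by (15).

Suppose that $u>\ell/200$ and $|v|\le\ell^{2/3}$. Then $Q_i$ is the value at $z=i$ of a product $Q_z$ of $|v|$ factors $(1-z/a)^{\pm1}$, each with $a\ge u/2$. So $Q_z=1+o(1)$ for complex $|z|\le\ell^{1/4}$. On that disc the function
$$\chi(z)=\log\big(1+\mathbb E'[Q_z-1;\ |v|\le\ell^{2/3}]\big)$$
is analytic and bounded by $\mathbb P'(\mathcal M)$. By Cauchy's estimate, its $K$th difference at $0,\dots,K$ is $O(\ell^{-20}\mathbb P'(\mathcal M))$. By (13) and (14),
$$|\xi_i-\xi_0-\chi(i)|\le\ell^C\,\mathbb P'(|v|>\ell^{2/3})\qquad(0\le i\le K).$$
Averaging and using (15) gives $\Xi\le CjN^{-2}\ell^{-17}$. By (12), this suffices.

**Case 3: $|w|>N/3$ and all runs are shorter than $N/100$.** Here $j\ge N/4$, so events of probability $O(N^{-1-c})$ are negligible. Cut $w$ into five nearly equal intervals $W_1,\dots,W_5$.

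We have $\xi=0$ unless $T$ contains a link. The probability that $T$ contains two disjoint links is $O(N^2r^4)$, which is negligible. By left–right symmetry, it therefore suffices to treat those $T$ that contain a link but no link meeting $W_1\cup W_2$.

Outside a negligible event, such a $T$ has a point in the first half of $W_1$. Pair the splittings of $T$ that differ only at the first such point. Apply (13) and (14) to the run of that point, with $i=1$. The signed sum over a pair is at most $\ell^C\mathbb P'(v\ne0)$ in modulus.

Say that the embeddings omitting $T$ and $T'$ *meet* at a position if they send the same index to it. If they meet in $W_2$, then Lemma 11, applied to the prefix ending there, gives $v=0$. So it remains to show that the following event is negligible: $T$ contains a link, and the embeddings do not meet in $W_2$.

A *marker* is a string of $4\tau$ consecutive letters of $w_{-A}$ that has no period $\le\tau$. If a marker avoids $S\cup S'$, the embeddings meet in it, since otherwise their offset would be a period of the marker. Suppose that $W_2$ contains three disjoint markers, chosen as a function of $A$. If the embeddings do not meet in $W_2$, then $S$ or $S'$ hits two of the markers. By exchangeability this has probability $O(\tau^2r^2)$, which is negligible.

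Finally, cut $W_2$ into five nearly equal pieces. None of them is constant. We claim that each piece contains a marker with probability $1-O(N^{-c})$. A link touches at most two pieces, and the other three are independent of it. So the claim implies that having a link and fewer than three disjoint markers has probability $O(Nr^2N^{-c})$, which is negligible.

To prove the claim, suppose first that some $4\tau$ consecutive letters of the piece have no period $\le\tau$. Then $A$ misses them with probability $1-O(\tau r)$.

Otherwise we use the following fact. If a word $x$ has a period $b\le\tau$ and its first $2\tau$ letters have a period $b'\le\tau$, then $x$ has period $b'$. This follows inductively from $x_i=x_{i-b}=x_{i-b-b'}=x_{i-b'}$. Hence the whole piece has a period $b'\le\tau$.

With probability $1-O(N^{-c})$, some $a\in A$ has $2\tau$ letters of the piece on each side, none of them in $A$. These $4\tau$ letters form a marker. If they did not, the same fact would give them period $b'$. That would force $w_a=\dots=w_{a+2\tau}$, making the piece constant. ∎

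## 7. A renewal equation

For a word $x$ with at least two runs, let $\Psi(x)$ be the sum of $\Phi(x_I)$ over the intervals $I$ that meet both its first and its last run. Then $U(w)=\sum_I\Psi(w_I)$, where $I$ now ranges over unions of two or more consecutive runs of $w$. Define
$$b(w)=\sum_{\mathcal I}\prod_{I\in\mathcal I}\big(e^{\Psi(w_I)}-1\big),$$
summed over the families of such intervals that straddle every boundary between runs. For constant words, $b=1$.

**Lemma 12.** Let $|\theta|\le r$.

(a) For $n\le N$, we have $\sum_{|w|=n}|b(w)|\le3e^{6\delta n}$.

(b) Sum $2^{-j(w)}e^{\delta j(w)}|b(w)|$ over the nonconstant words of length at most $N$ whose longest run has length $l$. The result is $o(1)$ as $N\to\infty$, uniformly in $l$ and $\theta$.

*Proof.* Let $w$ be nonconstant and number its runs. Write $U(a,b]$ for the value of $U$ on runs $a+1,\dots,b$.

Given $\mathcal I$, put $t_{-1}=0$ and $t_0=1$. Let $t_i$ be the last run reached by an interval of $\mathcal I$ that starts at or before run $t_{i-1}$. This sequence increases strictly until it reaches the last run $t_s$. Summing first over the families with a given sequence yields
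$$b(w)=\sum_{(t_i)}e^{U(t_{s-1},t_s]}\prod_{i=1}^s\big(e^{X_i(t_i)}-e^{X_i(t_i-1)}\big),\qquad X_i(t)=U(t_{i-2},t]-U(t_{i-1},t].$$
Here $X_i(t)$ is the sum of $\Psi$ over the intervals that start in $(t_{i-2},t_{i-1}]$ and end by run $t$.

Fix a longest run $R$ of $w$. Proposition 10 bounds each value of $U$ above by $\delta$ times the number of letters of its argument outside $R$. Using $|e^x-e^y|\le|x-y|e^{\max(|x|,|y|)}$, we obtain
$$|b(w)|\le e^{4\delta j(w)}\sum_{I_1,\dots,I_s}\prod_i|\Psi(w_{I_i})|.\tag{16}$$
The sum is over *chains* of intervals of runs: $I_1$ starts at the first letter, $I_{i+1}$ starts inside $I_i$, and every letter is covered once or twice.

A word $x$ is determined by $I$ and $x_I$ whenever $I$ meets its first and last runs. So the right side of (5), multiplied by $m^2$, bounds the corresponding sum of $|\Psi|$. With $z=r^{1/3}$ this gives
$$\beta_m:=\sum_{|x|=m}|\Psi(x)|\le16m^4ze^{6zm},\qquad\text{and so}\qquad\sum_mm\beta_me^{-\delta m}=o(1).$$

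(a) A word is determined by its restrictions to the intervals of a chain, and these have total length at most $2n$. So the sum of (16) over words of length $n$ is at most
$$e^{6\delta n}\sum_{s\ge1}\Big(\sum_mm\beta_me^{-\delta m}\Big)^s\le e^{6\delta n}.$$
The two constant words add $2$.

(b) Fix $j=j(w)$. First let $j>\ell^2$. At most two intervals of a chain contain $R$, and there are $N^{O(1)}$ choices for their positions and that of $R$. By (5) with $z=1/20$, each has total weight at most $N^Ce^{j/10}$. The other intervals avoid $R$ and form at most two chains, of total length at most $2j$. So these words have $\sum|b(w)|\le N^Ce^{j/5+6\delta j}$, and the weighted sum over $j>\ell^2$ is $o(1)$.

Now let $1\le j\le\ell^2$. There are at most $2(j+1)2^j$ words, each with at most $(j+1)^2$ intervals of runs. Each $\Psi(w_I)$ is a signed sum of four values of $U$, so $|\Psi(w_I)|\le4\delta j$. Thus $|b(w)|\le\exp(\sum_I|\Psi(w_I)|)-1\le C\delta j^3$. The weighted sum is $O(\delta\ell^{10})=o(1)$. ∎

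**A single run.** Let $\omega(s)=1/(s\log\frac1{1-s})$, so that $\omega(s)\le s^{-2}$. Taking differences in $j$ and using Frullani's integral shows that
$$\log j!=\int_0^1[(1-s)^j-1+js]\,\omega(s)\,ds.$$
For $2\le t\le l$, (4) therefore gives
$$F_t(0^l)=\binom lt\sum_a(-1)^a\binom ta\log\frac{(l-a)!}{(t-a)!}=-\binom lt\int_0^1(-s)^t\big[1-(1-s)^{l-t}\big]\omega(s)\,ds.$$
By the beta integral, the part containing $(1-s)^{l-t}$ has modulus at most $l/(t(t-1))$. Define
$$\mathcal E_l(u)=\int_0^1\big[(1+su/l)^l-1-su\big]\omega(s)\,ds,\qquad\mathcal E(u)=\int_0^1(e^{su}-1-su)\,\omega(s)\,ds.$$
For $|\theta|\le1$ we obtain
$$F(0^l)=\theta l\log l-\mathcal E_l(-l\theta)+O(l|\theta|^2),\qquad|F(0^l)|\le|\theta|l\log l+\mathcal E(l|\theta|).\tag{17}$$
The ratio $\mathcal E(x)/x$ increases for $x>0$, and $\mathcal E(x)\sim e^x/(x\log x)$ as $x\to\infty$.

**The equation.** Put
$$B_n=\sum_{|w|=n,\ w_1=0}b(w)\prod_ie^{F(0^{l_i})}.$$
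Expand $e^{U(w)}=\prod_I\big(1+(e^{\Psi(w_I)}-1)\big)$, and cut $w$ at the run boundaries that no chosen interval straddles. This gives
$$1+\tfrac12\sum_{n\ge1}Z_nz^n=\Big(1-\sum_{n\ge1}B_nz^n\Big)^{-1}.$$
By Lemma 12 and (17), there are $\epsilon_N\to0$ such that
$$|B_n|\le3e^{\epsilon_Nn}\qquad(n\le N,\ |\theta|\le(\log N)/N).\tag{18}$$
So each fixed Taylor coefficient of $B_n$ is at most $e^{o(n)}$ in modulus. Also $B_n=1$ at $\theta=0$.

Truncate every $B_n$ at degree $k$ in $\theta$. For small $\theta$, the truncated function $1-\sum B_nz^n$ has exactly one zero $z(\theta)$ in $|z|\le3/4$, and this zero is simple. Hence $\frac1n\log$ of the $n$th coefficient of its reciprocal tends uniformly to $-\log z(\theta)$. That coefficient agrees with $Z_n/2$ to order $k$. Since $k$ is arbitrary, we obtain the identity of formal power series
$$\sum_{n\ge1}2^{-n}B_ne^{-n\Lambda(\theta)}=1,\qquad\Lambda(\theta)=\sum_{i\ge1}p_i\theta^i.\tag{19}$$

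## 8. Proof of Theorem 2

Let $\alpha_*=1/(e\log2)$. The binomial transform in (2) and its inverse both preserve bounds of the form $((\alpha+o(1))k/\log k)^k$. So it suffices to prove the theorem for $p_k$.

### Upper bound

Let $N$ be large and $|\theta|\le(\log N)/N$. By (18) and Rouché's theorem, the equation $\sum_{n\le N}B_nz^n=1$ has a unique root $z_N(\theta)$ in $|z|\le3/4$. This root is analytic and equals $1/2+o(1)$. On the same disc, $|z_N-z_{N-1}|\le2^{-N+o(N)}$.

By (19), the Taylor coefficients of $-\log(2z_N)$ tend to the $p_k$. Cauchy's estimates give
$$|p_k|\le C^k+\sum_N2^{-N+o(N)}\Big(\frac N{\log N}\Big)^k\le\Big(\frac{(\alpha_*+o(1))k}{\log k}\Big)^k.$$

### A saddle point

Put $n_0=k/\log2$ and
$$H_k(u)=(p_1-\log n_0)u-\mathcal E_{n_0}(u).$$
Let $\mathcal E^*(u)=\int_{1/2}^1e^{su}\omega(s)\,ds$. Define $\rho_0$ by $\rho_0\mathcal E^*(\rho_0)=k$, and let $E_0=k/\rho_0$. Then $e^{\rho_0}\sim k\log\log k$.

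**Lemma 13.** There are radii $\rho=\rho_0+o(1)$ with the following property. The mean $J_k$ of $|e^{H_k(u)}u^{-k}|$ on the circle $|u|=\rho$ equals $\rho^{-k}e^{(1+o(1))E_0}$, and $[u^k]e^{H_k}\ge J_k/2$ for infinitely many $k$.

*Proof.* Treat $k$ as a real parameter. For $|u|\le\rho_0+10$ and $l,l'\in[ck,\infty]$, with $\mathcal E_\infty=\mathcal E$, we have
$$|\mathcal E_l(u)-\mathcal E_{l'}(u)|\le C|u|^2e^{|u|}\,|1/l-1/l'|.\tag{20}$$
Hence $H_k=-\mathcal E^*+O(k^{0.6})$ on this disc.

Under the probability density proportional to $e^{sx}\omega(s)$ on $[1/2,1]$, the second moment of $1-s$ is $O(x^{-2})$. So $H_k(\rho_0+z)/E_0\to-e^z$ uniformly for $|z|\le10$. By Rouché's theorem, the equation $uH_k'(u)=k$ has a simple root $u_k=\rho_0+i\pi+o(1)$. Take $\rho=|u_k|$.

Write the upper half of the circle as $u=\rho e^{iv/\rho}$. On $0\le v\le5$, we have $H_k/E_0\to-e^{iv}$, together with all derivatives in $v$. So $\operatorname{Re}H_k$ has a unique maximum on this arc, and it lies at $u_k$. At that point $H_k-k\log u$ has first derivative $0$ and second derivative $-(1+o(1))E_0$ in $v$.

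To bound the rest of the half circle, let $x=\sqrt{\rho^2-\pi^2}$. The moment bound gives
$$\operatorname{Re}H_k(x+i\pi)\ge(1-O(\rho^{-2}))\,\mathcal E^*(x).$$
For $v\ge5$ we have $\operatorname{Re}u\le x-c/\rho$, and so $\operatorname{Re}H_k(u)\le(1-c/\rho)\mathcal E^*(x)$. The integrand there is smaller than its maximum by a factor $e^{-cE_0/\rho}$.

Laplace's method at $u_k$ and $\bar u_k$ now gives the size of $J_k$, and
$$[u^k]e^{H_k}=J_k(\cos\vartheta_k+o(1)),\qquad\vartheta_k=\operatorname{Im}\big(H_k(u_k)-k\log u_k\big).$$
Since $u_k$ is a critical point, (20) gives
$$\frac{d\vartheta_k}{dk}=\operatorname{Im}(\partial_kH_k)(u_k)-\arg u_k=-\frac{\pi+o(1)}{\log k}.$$
So $\vartheta_k\to-\infty$ with increments tending to zero. Hence $\cos\vartheta_k>3/4$ for infinitely many integers $k$. ∎

### Lower bound

Suppose, for a contradiction, that $|p_i|\le(\alpha i/\log i)^i$ for all large $i$, where $0<\alpha<\alpha_*$. Fix $\alpha<\alpha'<\alpha''<\alpha_*$.

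We extract the coefficient of $\theta^k$ in (19), so we may truncate $\Lambda$ at degree $k$. The assumption then gives
$$\Lambda(\theta)=p_1\theta+O(|\theta|^2)\qquad\text{for }|\theta|\le\rho/(\alpha'k),$$
uniformly in $k$. By (19),
$$0=\sum_{w:\,w_1=0}[\theta^k]\Big(2^{-|w|}e^{-|w|\Lambda}\,b(w)\prod_ie^{F(0^{l_i})}\Big).\tag{21}$$
Let $\Sigma_k=\sum_l2^{-l}l^k=(\alpha_*k)^ke^{o(k)}$. Write $n=|w|$, and let $l$ be the longest run length of $w$.

We split the words into four classes and apply Cauchy's formula on a suitable circle for each. Lemma 12 applies on every circle used, with $N$ the largest word length treated on that circle, because $\rho=\log k+\log\log\log k+o(1)$.

**Main class: $\alpha'k\le l\le10k$ and $j(w)\le n/\rho$.** Fix $l$ and use $\theta=-u/l$ with $|u|=\rho$. By (17), the other runs and the factor $e^{-j(w)\Lambda}$ together have modulus at most $e^{\delta j(w)}$. By Lemma 12(b), the sum over these words is therefore
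$$2^{-l}e^{F(0^l)-l\Lambda}(1+o(1)),$$
uniformly on the circle.

By (17) and (20), $F(0^l)-l\Lambda=H_k(u)+o(1)$ when $|l-n_0|\le k^{0.6}$. For the other $l$ the error is $O(\log^3k)$, and their total weight $\sum2^{-l}l^k$ is $O(\Sigma_ke^{-ck^{0.2}})$. So the main class contributes
$$(-1)^k\,\Sigma_k\big([u^k]e^{H_k}+o(J_k)\big).$$

**Other words with $n\le\alpha''k$.** Use $|\theta|=\rho/(\alpha''k)$. Lemma 12(a) and (17) bound their contribution by $(\alpha''k/\rho)^ke^{o(k)}=o(\Sigma_kJ_k)$.

**Other words with $n>10k$.** Use $|\theta|=\rho/n$. The same estimates bound their contribution by $\rho^{-k}\sum_{n>10k}1.9^{-n}n^k=o(\Sigma_kJ_k)$.

**The remaining words.** These have $\alpha''k<n\le10k$ and $j(w)>n/\rho$. Use $|\theta|=\rho/n$. Every run satisfies $l_i|\theta|\le\rho-1$, so (17) gives
$$\sum_i|F(0^{l_i})|\le\rho\log n+\frac\rho{\rho-1}\mathcal E(\rho-1)=(e^{-1}+o(1))E_0.$$
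Also $6\delta n+n|\Lambda|=o(E_0)$. So these words contribute at most $\Sigma_k\rho^{-k}e^{E_0/2}=o(\Sigma_kJ_k)$.

Thus (21) forces $[u^k]e^{H_k}=o(J_k)$. This contradicts Lemma 13 and proves Theorem 2. ∎

## References

1. R. L. Dobrushin, Shannon's theorems for channels with synchronization errors, *Problemy Peredachi Informatsii* 3 (1967), 18–36.
2. A. Kalai, M. Mitzenmacher and M. Sudan, Tight asymptotic bounds for the deletion channel with small deletion probabilities, *Proc. ISIT* (2010).
3. Y. Kanoria and A. Montanari, On the deletion channel with small deletion probability, *Proc. ISIT* (2010); arXiv:0912.5176.
4. Y. Kanoria and A. Montanari, Optimal coding for the deletion channel with small deletion probability, arXiv:1104.5546; journal version in *IEEE Trans. Inform. Theory* 59 (2013). Numbering refers to the arXiv version.
5. M. Pinto and J. Ribeiro, Improved capacity upper bounds for the deletion channel using a parallelized Blahut–Arimoto algorithm, arXiv:2604.05867.
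6. D. Papailiopoulos, Binary deletion channel capacity to within one hundredth of a bit, arXiv:2609.19412.
7. S. Muroga, On the capacity of a discrete channel I, *J. Phys. Soc. Japan* 8 (1953), 484–494.
8. M. Cheraghchi, Capacity upper bounds for deletion-type channels, *J. ACM* 66 (2019); arXiv:1711.01630.
9. M. Cheraghchi and J. Ribeiro, Sharp analytical capacity upper bounds for sticky and related channels, *IEEE Trans. Inform. Theory* 65 (2019); arXiv:1806.06218.
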